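\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Frozen colorings and the number of Kempe classes\\ of the triangular lattice on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a $6$-regular triangulation of the torus with $n$ vertices and large edge-width has at least $cn^2$ Kempe classes of four-colorings. For the triangulation $T(r,s)$, with $r$ and $s$ large, the number of classes lies between $2^{rs/600}$ and $2^{rs}$ if $r\equiv s\equiv2\pmod4$, or if one side is odd and the other is divisible by $4$. Previously it was not known to be unbounded. We also determine all $L,M$ for which the zero-temperature Wang--Swendsen--Koteck\'y algorithm with four colors is ergodic on $T(3L,3M)$.
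\end{abstract}

\section{Introduction}

At zero temperature, the antiferromagnetic $q$-state Potts model on a graph $G$ is the uniform measure on the proper $q$-colorings of $G$. On the triangular lattice with $q=4$ this model is expected to be critical, and one would like to simulate it on a torus with the cluster algorithm of Wang, Swendsen and Koteck\'y (WSK) \cite{WSK}. The zero-temperature moves of this algorithm are Kempe changes. They split the colorings into $\kappa(G,q)$ classes, and the algorithm is ergodic exactly when $\kappa(G,q)=1$.

Mohar and Salas \cite{MS} found an invariant with two values, the degree modulo $12$. They deduced that $\kappa(T(3L,3M),4)\ge2$ for $3\le L\le M$, where $T(r,s)$ is the periodic triangular lattice of size $r\times s$. C\'epas and Akhmetiev \cite{Cepas,CA} found further invariants for the closely related three-edge-colorings of the honeycomb lattice, but left open whether the number of classes is bounded.

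Our first goal is to show that $\kappa(T,4)$ is unbounded. Theorem~\ref{thm.quad} gives $\kappa(T,4)\ge cn^2$ for every $6$-regular triangulation of the torus with $n$ vertices and no short non-contractible cycle. In particular, $\kappa(T(3L,3M),4)\ge c'L^2M^2$ for all large $L$ and $M$.

Our second goal is to find the largest possible rate of growth. Consider the condition
\begin{equation}\label{star}
r\equiv s\equiv2\pmod 4,\qquad\text{or one of $r,s$ is odd and the other is divisible by $4$.}
\end{equation}
Theorem~\ref{thm.exp} shows that $\log\kappa(T(r,s),4)$ is of order $rs$ for all large $r,s$ satisfying \eqref{star}. This is the order of the logarithm of the total number of colorings. The classes we construct are as small as possible: each is a single coloring, up to the names of the colors. When \eqref{star} fails we obtain only the quadratic bound.

Finally, Theorem~\ref{thm.erg} settles the family $T(6,3M)$, which was left open in \cite{MS}. This completes the list of the triangulations $T(3L,3M)$ on which the algorithm is ergodic.

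The paper is organized as follows. Section~\ref{sec.setup} fixes notation and reviews earlier results. In Section~\ref{sec.col} we attach a slope to every four-coloring, give conditions under which it is a Kempe invariant, and construct colorings with a prescribed slope. Sections~\ref{sec.quad} and~\ref{sec.exp} prove the quadratic and the exponential bound. Section~\ref{sec.thin} treats $T(6,3M)$, and Section~\ref{sec.summary} lists open problems.

\section{Basic setup}\label{sec.setup}

Let $\zeta=e^{i\pi/3}$, $\omega=\zeta^2$ and $\Lambda=\Z[\omega]$. Joining the points of $\Lambda$ that differ by one of the six \emph{units} $\zeta^j$ gives the triangular lattice. Every $6$-regular triangulation of the torus has the form $T=\Lambda/\Gamma$ for a sublattice $\Gamma$ \cite{Alt}. It has $n=|\Lambda/\Gamma|$ vertices and $2n$ triangles. Its \emph{edge-width} is the length of a shortest non-contractible cycle. The triangulation $T(r,s)$ corresponds to $\Gamma=r\Z+s\omega\Z$, and it is isomorphic to $T(s,r)$. We write $[x+y\omega,\,x'+y'\omega]=xy'-x'y$ for real $x,y,x',y'$.

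\subsection{Kempe changes}

All colorings are proper. A \emph{Kempe change} interchanges two colors on one component of the subgraph induced by those colors. Colorings joined by a sequence of such changes are \emph{K-equivalent}. A four-coloring is \emph{frozen} if all six two-colored subgraphs are connected. The class of a frozen coloring consists of the $24$ colorings obtained by permuting its colors.

A four-coloring $f$ of $T$ is a simplicial map to the boundary of a tetrahedron. Its degree $\deg f$ is defined up to sign.

\subsection{The number of Kempe classes}

Let $T$ be a $6$-regular triangulation of the torus of edge-width at least $7$. Then $\kappa(T,q)=1$ for $q\ge6$ \cite{BBFJ} and for $q=5$ \cite{CM}. For four colors we shall use two known results, and only in Section~\ref{sec.thin}.

\begin{theorem}[Fisk \cite{Fisk}; Mohar and Salas \cite{MS}]\label{thm.fisk}
Let $T$ be a three-colorable triangulation of the torus. Then $\kappa(T,4)>1$ if and only if $T$ has a four-coloring of degree $6\pmod{12}$.
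\end{theorem}

\begin{theorem}[Mohar and Salas \cite{MS}]\label{thm.MS}
We have $\kappa(T(3L,3M),4)\ge2$ if $3\le L\le M$, and also if $L=2$ and $M\equiv2\pmod4$. We have $\kappa(T(3,3M),4)=1$ for all $M$.
\end{theorem}

The closest later work concerns three-edge-colorings of the $L\times L$ honeycomb torus. C\'epas \cite{Cepas} enumerated their Kempe classes for $L\le8$ and found $2758$ frozen classes at $L=7$. C\'epas and Akhmetiev \cite{CA} studied the dynamics induced on the winding numbers of the two-colored loops. They gave polynomial invariants that separate five families, and they identified a \emph{steric obstruction}: there may be no room for additional winding loops. Numerically they found about $0.004L^4$ classes of winding numbers, without knowing how many are realized by colorings. Theorem~\ref{thm.rigid}(a) below is a form of their obstruction for four-colorings.

\section{Four-colorings of triangulations of the torus}\label{sec.col}

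\subsection{States and slopes}

We use the standard height representation \cite{KH,MN}, in which a coloring is a folding of the lattice \cite{DG}. Take the four colors to be the elements of $\Lambda/2\Lambda$. The nonzero ones are represented by $1,\omega,\omega^2$. Let $S$ be the group of the six maps $z\mapsto\omega^jz$ and $z\mapsto\omega^j\bar z$. We call its elements \emph{states}, and we write $\tau$ for the state $z\mapsto\bar z$.

Let $f$ be a four-coloring of $T=\Lambda/\Gamma$, lifted to $\Lambda$. The edge from $v$ to $v+e$ has a unique \emph{label} $m\in\{1,\omega,\omega^2\}$ such that $f(v+e)-f(v)\equiv me\pmod{2\Lambda}$. The edge vectors around a triangle are $e,\omega e,\omega^2e$. Multiplying each by its label gives three elements of the same set, and these are distinct because the triangle has three distinct colors. So the labels permute the edge vectors, and the permutation is induced by a unique state. This is the \emph{state of the triangle}.

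Hence the rule $h(v+e)-h(v)=me$ defines a continuous map $h:\C\to\C$ with $h\equiv f\pmod{2\Lambda}$ on $\Lambda$. It is unique up to a constant, and on each triangle it is affine with the state as its linear part. The labels are periodic, so there is a real-linear map $A$, the \emph{slope} of $f$, such that $h(z+\gamma)=h(z)+A\gamma$ for $\gamma\in\Gamma$. Since $f$ is periodic and every label is $1$ modulo $\omega-1$,
\begin{equation}\label{adm}
A\gamma\in2\Lambda\quad\text{and}\quad A\gamma-\gamma\in(\omega-1)\Lambda\qquad(\gamma\in\Gamma).
\end{equation}
A real-linear map satisfying \eqref{adm} is called \emph{admissible}. Conversely, suppose that $h$ is continuous, maps $\Lambda$ into $\Lambda$, has linear part in $S$ on every triangle, and has an admissible slope. Then $h\bmod2\Lambda$ is a four-coloring of $T$.

\begin{lemma}\label{lem.count}
Let $f$ have slope $A$, and let $N_\sigma$ be the number of triangles of $T$ in state $\sigma$. Then
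\[
3N_\sigma=n\bigl(\det(\sigma^{-1}A+2I)-3\bigr),\qquad \deg f=\pm\tfrac n2\det A .
\]
\end{lemma}

\begin{proof}
If a continuous piecewise linear map $g$ satisfies $g(z+\gamma)=g(z)+G\gamma$ for $\gamma\in\Gamma$, then its mean Jacobian is $\det G$. The map $g(z)=\sigma^{-1}h(z)+2z$ has Jacobian $9$ on the triangles in state $\sigma$ and $3$ on all others. This gives the first formula.

The tetrahedron with vertex set $\Lambda/2\Lambda$ is the quotient of the triangulated plane by the orientation-preserving maps $z\mapsto\pm z+2v$, $v\in\Lambda$. So $\pm4\deg f$ is the sum of the Jacobians of $h$ over the $2n$ triangles, which is $2n\det A$.
\end{proof}

We say that $f$ \emph{misses} the state $\sigma$ if $N_\sigma=0$.

\begin{corollary}\label{cor.star}
If a four-coloring of $T(r,s)$ misses a state and has degree $2\pmod4$, then \eqref{star} holds.
\end{corollary}

\begin{proof}
Suppose $N_\sigma=0$. Write $\sigma^{-1}A(r)=2g$ and $\sigma^{-1}A(s\omega)=2g'$, with $g,g'\in\Lambda$. By Lemma~\ref{lem.count}, $[g,g']$ is odd and $4[g+r,\,g'+s\omega]=3rs$. Thus $4\mid rs$. If $r$ and $s$ are both even, then $3rs/4\equiv[g,g']\equiv1\pmod2$. These two facts are equivalent to \eqref{star}.
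\end{proof}

\subsection{A Kempe invariant for rigid slopes}

For $k=0,1,2$ put $\xi_k(z)=\frac2{\sqrt3}\Im(\omega^{-k}z)$. At $z=x+y\omega$ these three functionals take the values $y$, $-x$ and $x-y$. Every state permutes them up to sign.

Call an edge a \emph{$k$-edge} if the colors of its ends differ by $\omega^k$, or equivalently if $\xi_k\circ h$ is constant on it. Every triangle has exactly one $k$-edge. A Kempe change adds $\omega^k$ to the colors on one component of the spanning subgraph formed by the $k$-edges, for some $k$.

The set where $\xi_k\circ h\in\Z+\frac12$ projects to a family of disjoint simple closed curves on the torus, the \emph{$k$-curves}. In each triangle they join the midpoints of the two edges that are not $k$-edges. Hence each region into which they cut the torus retracts onto exactly one component of the subgraph of $k$-edges. Orient the $k$-curves so that $\xi_k\circ h$ is larger on their left. With the appropriate sign convention, $\xi_k(A\gamma)$ is then the algebraic intersection number of the $k$-curves with a closed walk in the class $\gamma$.

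\begin{lemma}\label{lem.turn}
A contractible $k$-curve passes through triangles in all six states.
\end{lemma}

\begin{proof}
In the state $\omega^jz$ the curve has direction $\omega^{k-j}$, and in the state $\omega^j\bar z$ it has direction $-\omega^{j-k}$. So the six states correspond to the six directions. Consecutive segments cross their common edge in the same sense, so the curve turns by $0$ or $\pm\pi/3$ at each step. A contractible curve lifts to a simple closed polygon, whose total turning is $\pm2\pi$. Therefore every direction occurs.
\end{proof}

\begin{definition}
An admissible map $A$ is \emph{rigid} if, for each $k$,
\begin{itemize}
\item[(R1)] $\xi_k(A\Gamma)=2\Z$, and
\item[(R2)] $|\xi_k(Ae)|>\frac12$ for some unit $e$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm.rigid}
Let $f$ be a four-coloring with rigid slope $A$.
\begin{itemize}
\item[(a)] Every coloring K-equivalent to $f$ has slope $\sigma A$ for some $\sigma\in S$.
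\item[(b)] If $f$ misses a state, then $f$ is frozen.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $k$. We first show that there are exactly two non-contractible $k$-curves. By (R1) there is at least one. They are disjoint and simple, hence parallel, and intersection with one of them defines a surjection $p:\Gamma\to\Z$. Thus $\xi_k\circ A=dp$ on $\Gamma$, where $d$ is the difference between the numbers of such curves with the two orientations. By (R1), $|d|=2$, so the number of these curves is even.

Take $e$ as in (R2). The straight walk from $0$ to $ne\in\Gamma$ is closed in $T$. It has $n$ edges, and each edge meets the $k$-curves at most once. It crosses each non-contractible $k$-curve at least $|p(ne)|=\frac n2|\xi_k(Ae)|>\frac n4$ times. So there are fewer than four such curves, and hence exactly two.

(a) These two curves cut the torus into two annuli. So the boundary of a region contains both of them or neither. Make a Kempe change in one region. On each edge crossing its boundary, the color differences $\omega^{k+1}$ and $\omega^{k+2}$ are interchanged, so the increment of $h$ is reflected in the line $\R\omega^k$. All other increments stay the same. Consequently $\Re(\omega^{-k}A)$ is unchanged, and the boundary curves of the region reverse their orientation, so $\xi_k\circ A$ is multiplied by $\pm1$. The new slope is $A$, or $A$ followed by the reflection in $\R\omega^k$. It is again rigid, and (a) follows by induction.

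(b) By Lemma~\ref{lem.turn} there are no contractible $k$-curves. So there are only two regions, and the two subgraphs colored by the pairs $\{a,a+\omega^k\}$ are connected. This holds for each $k$.
\end{proof}

\subsection{Colorings with a prescribed slope}

The next construction is a periodic version of the correspondence between the honeycombs and puzzles of Knutson, Tao and Woodward \cite{KT,KTW}. Colorings that miss one state correspond to periodic puzzles, and the sixth state plays the role of the $K$-theory piece \cite{Vakil}. We use no result from that theory.

Let $Az=\alpha z+\beta\bar z$ be admissible. Put
\[
B=\frac{A-I}{\omega-1},\qquad \Delta=\det B=\frac{|\alpha-1|^2-|\beta|^2}{3},
\]
and assume $\Delta>0$. By \eqref{adm}, $\Gamma'=B\Gamma$ is a sublattice of $\Lambda$ of index $n\Delta$, and $C=B^{-1}-I$ maps $\Gamma'$ into $\Lambda$.

For $j\in\Z_6$ let $\eta_j$ be the real-linear functional with $\eta_j(\zeta^{j-1})=\eta_j(\zeta^j)=1$. Then $\eta_j(\zeta^{j+1})=0$, $\eta_{j+3}=-\eta_j$ and $\eta_j=\eta_{j-1}+\eta_{j+1}$. The pair $\eta_j,\eta_{j+1}$ is a system of integer coordinates on $\Lambda$.

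A \emph{pattern} is a function $\lambda:\Lambda\times\Z_6\to\R$ such that
\[
\lambda(v+\zeta^j,j+3)=-\lambda(v,j),\qquad
\lambda(v+\gamma',j)=\lambda(v,j)+\eta_j(C\gamma')\quad(\gamma'\in\Gamma').
\]
We view $\lambda(v,j)$ as a value on the oriented edge from $v$ to $v+\zeta^j$. For the triangle $t=t(v,j)$ with vertices $v,\,v+\zeta^j,\,v+\zeta^{j+1}$, define
\begin{align}
\ell(v,j)&=\lambda(v,j-1)+\lambda(v,j+1)-\lambda(v,j),\label{ell}\\
\delta(t)&=-\lambda(v,j)-\lambda(v+\zeta^j,j+2)-\lambda(v+\zeta^{j+1},j+4).\label{delta}
\end{align}
Both functions are $\Gamma'$-periodic.

\begin{lemma}\label{lem.tile}
Let $\lambda$ be an integer pattern with $\delta\in\{0,1\}$ and $\ell\ge0$, and with $\ell(v,j)>0$ for $j\ne2,5$. Then $\lambda$ defines a four-coloring of $T$ with slope $A$, and this coloring determines $\delta$ up to a translation of $\Lambda$. If $\ell(v,2)=\ell(v,5)=0$ for all $v$, the coloring misses $\tau$.
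\end{lemma}

\begin{proof}
Let $q(v,j)\in\Lambda$ be the point $q$ with $\eta_j(q-v)=\lambda(v,j)$ and $\eta_{j+1}(q-v)=\lambda(v,j+1)$. Put $u=v+\zeta^j$ and $t=t(v,j)$. Then
\begin{align*}
q(v,j)-q(v,j-1)&=\ell(v,j)\,\zeta^{j+1},\\
q(u,j+2)-q(v,j)&=\zeta^j-\delta(t)\zeta^{j+1}=\zeta^{j-\delta(t)} .
\end{align*}
To check the first identity, apply $\eta_j$ and $\eta_{j+1}$. For the second, apply $\eta_j$ and $\eta_{j+2}$.

We obtain three kinds of lattice polygons, each listed counterclockwise.
\begin{itemize}
\item A vertex $v$ gives the convex polygon $q(v,0),\dots,q(v,5)$, which has non-empty interior.
\item A triangle $t$ gives the unit triangle $q(v,j),\ q(u,j+2),\ q(v+\zeta^{j+1},j+4)$.
\item An edge $vu$ gives the trapezoid $q(v,j-1),\ q(u,j+3),\ q(u,j+2),\ q(v,j)$. Its sides are $\zeta^{j-\delta(t')}$, $\ell(u,j+3)\zeta^{j+1}$, $-\zeta^{j-\delta(t)}$ and $-\ell(v,j)\zeta^{j+1}$, where $t'=t(v,j-1)$. It collapses to a segment if both lengths vanish, and then $\delta(t)=\delta(t')$.
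\end{itemize}
Subdivide the plane by blowing up each vertex of $\Lambda$ to a hexagon and each edge to a quadrilateral. The points $q(v,j)$ define a continuous map from this subdivided plane to $\C$ that sends each cell onto the corresponding polygon. Since $q(v+B\gamma,j)=q(v,j)+\gamma$, it descends to a map $\C/\Gamma'\to\C/\Gamma$ homotopic to $B^{-1}$. This map has degree one, and it reverses no cell. So a generic point lies in exactly one polygon, and the non-degenerate polygons tile the plane.

Give the three kinds of polygons the states
\[
z\mapsto z,\qquad z\mapsto\omega^{1+\delta(t)}z,\qquad z\mapsto\omega^{j+1}\bar z,
\]
respectively. The first and third both fix $\zeta^{j+1}$. The second and third both send $\zeta^{j-\delta(t)}$ to
\[
\zeta^{j+2+\delta(t)}=\zeta^{j-\delta(t)}+(\omega-1)\zeta^j .
\]
So the states agree along all common sides, including across collapsed trapezoids. They are therefore the linear parts of a continuous map $h$, which we may normalize so that
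\[
h(q(v,j))=q(v,j)+(\omega-1)v .
\]
Its slope is $I+(\omega-1)B=A$, so $h$ defines a four-coloring of $T$.

The map $(h(z)-z)/(\omega-1)$ sends the unit triangle belonging to $t$ onto $t$. These unit triangles are exactly the triangles in states $\omega z$ and $\omega^2z$, and the state gives $\delta(t)$. Since the coloring determines $h$ up to a constant, it determines $\delta$ up to translation. Finally, $\tau$ occurs only in the trapezoids with $j=2,5$.
\end{proof}

We shall obtain integer patterns by rounding the real pattern
\[
\lambda^*(v,j)=\eta_j\bigl(C(v+\tfrac12\zeta^j)\bigr).
\]
With $\nu_j=\eta_j(C\zeta^j)$, its functions \eqref{ell} and \eqref{delta} are the constants
\[
\ell^*_j=\tfrac12(\nu_{j-1}+\nu_{j+1}-\nu_j),\qquad
\delta^*=\tfrac12\bigl(\eta_0(C\zeta)-\eta_1(C1)\bigr).
\]
Inverting $B$ gives
\[
\eta_j(Cz)=\frac2{3\Delta}\Re\Bigl(\zeta^{-j}\bigl((1-\bar\alpha)z-\bar\omega\beta\bar z\bigr)\Bigr)-\eta_j(z),
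\]
and therefore
\begin{equation}\label{unif}
\ell^*_j=\frac{1-|\alpha|^2+|\beta|^2+4\Re(\omega^{-j-1}\beta)}{6\Delta},\qquad
\delta^*=\frac12-\frac{\Im\alpha}{\sqrt3\,\Delta}.
\end{equation}
In particular, $6\Delta\,\ell_2^*=\det(\tau A+2I)-3$.

The rounding step is a standard fact about flows, going back to Tutte \cite{Tutte}.

\begin{lemma}\label{lem.round}
Let $\varphi$ be a real function on the arcs of a finite digraph whose net flow out of every node is an integer. Then there is a circulation $\varepsilon$ with $|\varepsilon|<1$ such that $\varphi+\varepsilon$ is integer-valued.
\end{lemma}

\begin{proof}
After adding integers on the arcs of a spanning forest, we may assume that $\varphi$ is a circulation. By the integrality theorem for flows, there is an integer circulation $\psi$ with $\lfloor\varphi\rfloor\le\psi\le\lceil\varphi\rceil$. Take $\varepsilon=\psi-\varphi$.
\end{proof}

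\begin{proposition}\label{prop.real}
Let $A$ be admissible, with $\Delta>0$, $0\le\delta^*\le1$, and $\ell_j^*>3$ for all $j$. Then $A$ is the slope of a four-coloring of $T$.
\end{proposition}

\begin{proof}
Take the dual graph of $\Lambda/\Gamma'$, and add one node joined to all the triangles. Put $\lambda^*$ on the dual edges and $\delta^*$ on the new edges, with orientations chosen so that \eqref{delta} expresses conservation at $t$. These values are $\Gamma'$-periodic modulo $1$, so Lemma~\ref{lem.round} applies to any choice of representatives. Extend the resulting circulation periodically and add it to $\lambda^*$. We get an integer pattern with $|\lambda-\lambda^*|<1$ and $|\delta-\delta^*|<1$. Hence $\delta\in\{0,1\}$ and $\ell>0$, and Lemma~\ref{lem.tile} applies.
\end{proof}

\section{Consequences for triangulations of large edge-width}\label{sec.quad}

\begin{theorem}\label{thm.quad}
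There are constants $c>0$ and $w_0$ such that every $6$-regular triangulation $T$ of the torus with $n$ vertices and edge-width at least $w_0$ satisfies $\kappa(T,4)\ge cn^2$.
\end{theorem}

\begin{proof}
For $A=\frac34I$ we have $\Delta=\frac1{48}$, $\ell^*_j=\frac72$ and $\delta^*=\frac12$, and (R2) holds. So (R2) and the inequalities in Proposition~\ref{prop.real} hold in a neighborhood $U$ of $\frac34I$ that does not depend on $\Gamma$. Every admissible $A\in U$ satisfying (R1) is then rigid and is the slope of a coloring. By Theorem~\ref{thm.rigid}(a), a Kempe class contains at most six of these slopes. It remains to count them.

Choose a basis $\gamma_1,\gamma_2$ of $\Gamma$ with $|\gamma_1|\le|\gamma_2|$ and angle between $\pi/3$ and $2\pi/3$. Then $|\gamma_1||\gamma_2|\ge\frac{\sqrt3}2n$, and $|\gamma_1|$ is large when $w_0$ is. Write $A\gamma_i=2(x_i+y_i\omega)$, $\mathbf x=(x_1,x_2)$ and $\mathbf y=(y_1,y_2)$. For an absolute constant $\epsilon>0$, we have $A\in U$ whenever $x_i$ and $y_i$ lie in suitable intervals of length $\epsilon|\gamma_i|$. The numbers in these intervals are $O(|\gamma_i|)$.

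For integer vectors $\mathbf x,\mathbf y$, admissibility means $\mathbf x+\mathbf y\equiv\mathbf c\pmod3$, where $\mathbf c$ depends only on the basis. Condition (R1) means that $\mathbf x$, $\mathbf y$ and $\mathbf x-\mathbf y$ are primitive. Fix the residues of $\mathbf x$ and $\mathbf y$ modulo $6$ so that
\[
\mathbf x\equiv(1,0),\quad \mathbf y\equiv(0,1)\pmod2,\qquad
\mathbf x\not\equiv0,\pm\mathbf c,\quad \mathbf y\equiv\mathbf c-\mathbf x\pmod3 .
\]
Then $A$ is admissible, and none of the three vectors is divisible by $2$ or $3$.

Choose $x_i$ and $y_i$ independently and uniformly among $H_i=\lfloor\epsilon|\gamma_i|/6\rfloor$ consecutive members of their residue classes, inside the given intervals. With probability at least $1-3/H_1$, all three vectors have a nonzero first coordinate. In that case a prime dividing one of them is $O(H_1)$. A given prime $p\ge5$ divides a given one of them with probability at most $(1/p+1/H_1)^2$. So (R1) fails with probability at most
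\[
3\sum_{p\ge5}\frac1{p^2}+O\Bigl(\frac{\log H_1}{H_1}\Bigr)<\frac34+O\Bigl(\frac{\log H_1}{H_1}\Bigr).
\]
For large $w_0$ this leaves at least $\frac15H_1^2H_2^2$ slopes, which is at least a constant times $n^2$.
\end{proof}

\section{Exponentially many classes on $T(r,s)$}\label{sec.exp}

\begin{theorem}\label{thm.exp}
There is a constant $r_0$ such that, for all $r,s\ge r_0$ satisfying \eqref{star},
\[
2^{rs/600}\le\kappa(T(r,s),4)\le2^{rs}.
\]
The lower bound holds even if we count only the classes of frozen colorings.
\end{theorem}

By Lemma~\ref{lem.count}, a coloring misses $\tau$ exactly when its slope satisfies
\begin{equation}\label{quadric}
\det(\tau A+2I)=3 .
\end{equation}
We first show that certain solutions of \eqref{quadric} are the slopes of exponentially many colorings. We then find a rigid one among them. Both steps take place near the map
\[
A_0(x+iy)=\tfrac25x+\tfrac34iy .
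\]
It has $\alpha=\frac{23}{40}$ and $\beta=-\frac7{40}$, so by \eqref{unif}
\[
\Delta=\tfrac1{20},\qquad \ell_0^*=\ell_1^*=\tfrac72,\qquad\ell_2^*=0,\qquad\delta^*=\tfrac12 .
\]
It satisfies (R2), because $\xi_0(A_0\omega)=\frac34$ and $\xi_1(A_0\zeta)=\xi_2(A_0\omega)=-\frac{23}{40}$. Fix a bounded neighborhood $U_0$ of $A_0$ on which (R2) holds and
\[
\tfrac1{21}<\Delta<1,\qquad \ell_0^*,\ell_1^*>3,\qquad\tfrac13<\delta^*<\tfrac23 .
\]

\subsection{Many colorings with one slope}

\begin{lemma}\label{lem.many}
Let $r,s$ be large, and let $A\in U_0$ be an admissible solution of \eqref{quadric}. Then $T(r,s)$ has at least $2^{n/525}/n$ four-colorings that have slope $A$ and miss $\tau$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Consider functions $\lambda_0,\lambda_1,d:\Lambda\to\R$ such that $\lambda_j-\lambda^*(\cdot,j)$ is $\Gamma'$-periodic for $j=0,1$, and
\begin{equation}\label{weave}
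\lambda_0(v+\zeta)-\lambda_0(v)=\lambda_1(v)-\lambda_1(v+1)=d(v).
\end{equation}
Put $\lambda(v,0)=\lambda_0(v)$, $\lambda(v,1)=\lambda_1(v)$ and $\lambda(v,2)=\lambda_1(v)-\lambda_0(v-1)$, and extend by antisymmetry. This is a pattern. Substituting in \eqref{ell} and \eqref{delta} gives $\ell(v,2)=\ell(v,5)=0$ and
\begin{equation}\label{sides}
\begin{aligned}
\ell(v,0)=\ell(v,3)&=\lambda_1(v)-\lambda_1(v-\zeta),\\
\ell(v,1)=\ell(v,4)&=\lambda_0(v)-\lambda_0(v-1).
\end{aligned}
\end{equation}
It also gives $\delta=d(v)$ on both triangles of the rhombus $v,\,v+1,\,v+1+\zeta,\,v+\zeta$.

By \eqref{quadric} we have $\ell_2^*=0$. So $\lambda^*$ is a pattern of this form, with $d=\delta^*$.

\medskip\noindent
\textbf{Step 2.} The \emph{block} with center $u$ is the set $\{u+i+j\zeta:|i|,|j|\le1\}$. Since $B^{-1}$ is bounded on $U_0$ and $r,s$ are large, blocks embed in $\Lambda/\Gamma'$. Each block meets at most $25$ blocks, itself included. So there is a set $Z\subseteq\Lambda/\Gamma'$ of centers of disjoint blocks with $|Z|\ge n\Delta/25>n/525$.

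Choose any function $\chi:Z\to\{0,1\}$. Let
\[
(\phi_{-1},\phi_0,\phi_1)=(-\tfrac12,1,-\tfrac12),\qquad(\psi_{-1},\psi_0,\psi_1)=(0,-\tfrac12,\tfrac12),
\]
with all other terms zero, so that $\psi_{j+1}-\psi_j=\phi_j$ for all $j$. Start from $\lambda^*$. For each $u\in Z$ put $\theta=\chi(u)-\delta^*$, and at the point $u+i+j\zeta$ add
\[
\theta\phi_i\psi_j\ \text{ to }\lambda_0,\qquad-\theta\psi_i\phi_j\ \text{ to }\lambda_1,\qquad\theta\phi_i\phi_j\ \text{ to }d .
\]
This preserves \eqref{weave} and makes $d=\chi$ on $Z$. Since $\frac13<\delta^*<\frac23$, all values of $d$ stay in $[0,1]$, and $\lambda_0,\lambda_1$ change by at most $\frac13$.

\medskip\noindent
\textbf{Step 3.} We round, using a network like that of Knuth \cite{Knuth}. It has two nodes $a_v,b_v$ for each $v\in\Lambda/\Gamma'$. The arcs $a_{v-\zeta}\to a_v$, $b_{v-1}\to b_v$ and $b_v\to a_v$ carry $\lambda_0(v)$, $\lambda_1(v)$ and $d(v)$, respectively. These values are well defined modulo $1$, and \eqref{weave} expresses conservation of flow.

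By Lemma~\ref{lem.round}, periodic corrections of absolute value less than $1$ give an integer solution of \eqref{weave}. It has $d\in\{0,1\}$ and $d=\chi$ on $Z$. Moreover $|\lambda_j-\lambda^*(\cdot,j)|<\frac43$ for $j=0,1$, so the lengths \eqref{sides} exceed $3-\frac83>0$.

Lemma~\ref{lem.tile} now gives a coloring with slope $A$ that misses $\tau$. Different choices of $\chi$ give different functions $\delta$, and each $\delta$ has at most $n\Delta<n$ translates. So we obtain at least $2^{|Z|}/n$ colorings.
\end{proof}

\subsection{A rigid slope}

Finding a rigid solution of \eqref{quadric} is an arithmetic problem. Under \eqref{star} the number $D=3rs/4$ is an integer divisible by $3$.

\begin{lemma}\label{lem.arith}
Let $0<\epsilon<\frac1{10}$. If $r$ is large enough, $s\ge r$, and \eqref{star} holds, then there are integers $a$ and $Y$ such that, with $X=a+r$,
\begin{itemize}
\item[(i)] $|a-\frac15r|<\epsilon r$;
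\item[(ii)] $|XY-E|<\epsilon s$, where $E=D-\frac{23}{80}s$;
\item[(iii)] $3\mid X+1$;
\item[(iv)] $\gcd(a,\,rY-D)=\gcd(a-1,\,rY-D+s)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
We use a simple sieve. Suppose that at most two residues are forbidden modulo each of the $\nu$ primes $p\ge5$ dividing a positive integer $K$. By inclusion and exclusion, among $H$ consecutive integers at least $\frac H6(\frac35)^\nu-3^\nu$ lie in a prescribed class modulo $6$ and avoid all forbidden residues. This number is positive when $H>6\cdot5^\nu$, and $5^\nu=O_\vartheta(K^\vartheta)$ for every $\vartheta>0$.

First we fix $a$ and $Y$ modulo $6$ so that (iii) holds and the greatest common divisors in (iv) are prime to $6$.
\begin{itemize}
\item Modulo $3$, condition (iii) determines $a$. If $3\mid r$, then $a\equiv2$ and $3\nmid a(a-1)$. Otherwise $3$ divides at most one of $a,a-1$, and we choose $Y$ so that $3$ does not divide its partner in (iv).
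\item Modulo $2$, we need the partner of the even one of $a,a-1$ to be odd. If $r$ is odd, we achieve this by the choice of $Y$. If $r$ is even and $s$ is odd, one of $D,D-s$ is odd, and we choose the parity of $a$ accordingly. If both are even, \eqref{star} makes $D$ odd, so both partners are odd.
\end{itemize}
It remains to handle the primes $p\ge5$.

\medskip\noindent
\textsc{Case 1: $s\ge r^2$.} By the sieve with $K=r$, choose $a$ in its class modulo $6$ so that (i) holds and no prime $p\ge5$ divides both $r$ and $a(a-1)$. Condition (ii) allows $Y$ to range over an interval of length $2\epsilon s/X\ge\epsilon r$. Condition (iv) forbids one residue of $Y$ modulo each prime $p\ge5$ dividing $a(a-1)$. The sieve with $K=a(a-1)\le r^2$ gives $Y$.

\medskip\noindent
\textsc{Case 2: $r\le s<r^2$.} We search along a line nearly tangent to the hyperbola $XY=E$, a device like that of Bambah and Chowla \cite{BC}. Let $\rho=\frac65$, and let $q$ be a large power of $6$ depending only on $\epsilon$. Let $m$ be a multiple of $6$ nearest to $qD/(\rho r)^2=\frac{25}{48}qs/r$. Then $m/q$ is within constant factors of $s/r$, and
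\[
\frac{qD}{mr^2}=\rho^2+O(1/q).
\]
Choose $X_0,Y_0$ in the prescribed classes modulo $6$ so that $c=mX_0+qY_0$ satisfies
\[
0\le c-2\sqrt{mqE}<6q .
\]
The points $(X,Y)=(X_0+qt,\,Y_0-mt)$, $t\in\Z$, stay in those classes. Put $X_1=c/(2m)$ and $F=c^2/(4mq)-E$. Then
\[
XY-E=F-\frac mq(X-X_1)^2,\qquad
\frac{X_1}r=\rho+O\Bigl(\frac1q+\frac1r\Bigr),\qquad 0\le F\le\frac{3c}m=O(r).
\]
Condition (ii) holds if $X\ge X_1$ and $F\le\frac mq(X-X_1)^2<F+\epsilon s$. Since $F=O(s)$, these inequalities define an interval of length at least a constant (depending on $\epsilon$) times $\sqrt r$, lying within $O(\sqrt r)$ of $X_1$. For large $q$ and $r$, condition (i) also holds on this interval. So (i)--(iii) hold for at least $c_\epsilon\sqrt r$ consecutive values of $t$, where $c_\epsilon>0$.

The integers
\begin{align*}
R_1&=q(rY-D)+rma=rc-mr^2-qD,\\
R_2&=q(rY-D+s)+rm(a-1)=R_1+qs-rm
\end{align*}
do not depend on $t$. Both have the form
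\[
mr^2\bigl(2\rho-1-\rho^2+O(1/q+1/r)\bigr),\qquad\text{and}\qquad 2\rho-1-\rho^2=-\tfrac1{25}.
\]
So they are nonzero and $O_\epsilon(r^3)$. A prime that violates (iv) divides both $R_1R_2$ and $a(a-1)$. For each prime $p\ge5$, exactly two residues of $t$ give $p\mid a(a-1)$, because $q$ is invertible modulo $p$. The sieve with $K=|R_1R_2|$ gives a suitable $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.exp}]
For the upper bound, order the vertices so that the first three form a triangle and each later vertex is adjacent to two adjacent earlier ones. Up to permutations of the colors there are then at most $2^{n-3}$ four-colorings.

For the lower bound we may assume $r\le s$. Take $a,X,Y$ from Lemma~\ref{lem.arith}, put $P=XY-D$ and $b=Y-s$, and define $A$ by
\[
\tau A(r)=2(a+\omega),\qquad\tau A(s\omega)=2(P+b\omega).
\]
We check four properties of $A$.

First, $\det(\tau A+2I)=\frac4{rs}[X+\omega,\,P+Y\omega]=\frac4{rs}(XY-P)=3$. So \eqref{quadric} holds.

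Second, by (i) and (ii), the numbers $a/r$, $P/s$ and $b/s$ are within $O(\epsilon+1/r)$ of $\frac15$, $-\frac{23}{80}$ and $-\frac38$. Since $\tau A_0(1)=\frac25$ and $\tau A_0(\omega)=-\frac{23}{40}-\frac34\omega$, we have $A\in U_0$ for small $\epsilon$ and large $r$. In particular (R2) holds.

Third, $\Lambda/(\omega-1)\Lambda\cong\Z_3$ through $x+y\omega\mapsto x+y$, and $\tau$ acts trivially on this quotient. So $A$ is admissible if $3$ divides both $a+1+r=X+1$ and $P+b+s=(X+1)Y-D$. This follows from (iii).

Fourth, (R1) says that the pairs $(1,b)$, $(a,P)$ and $(a-1,P-b)$ are primitive. This follows from (iv), since
\[
P=aY+(rY-D),\qquad P-b=(a-1)Y+(rY-D+s).
\]

Thus $A$ is rigid, and Lemma~\ref{lem.many} gives at least $2^{n/525}/n$ colorings that have slope $A$ and miss $\tau$. They are frozen by Theorem~\ref{thm.rigid}(b). They therefore represent at least $2^{n/525}/(24n)$ classes, and this exceeds $2^{n/600}$ for large $n$.
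\end{proof}

\noindent\textbf{Remark.} Frozen colorings do require an arithmetic condition. The $k$-edges define a bijection $\pi_k$ from the $n$ upward triangles to the $n$ downward ones, and the $k$-curves correspond to the cycles of $\pi_{k+1}^{-1}\pi_{k+2}$. The product of these three permutations, in a suitable order, is the identity. Comparing signs, the total number of curves is congruent to $n$ modulo $2$. If $\deg f\ne0$, then for each $k$ some $k$-curve is non-contractible, so there are as many $k$-curves as regions. A frozen coloring of nonzero degree thus has six curves in all, and $n$ must be even.

\section{Further results for $T(3L,3M)$}\label{sec.thin}

\begin{theorem}\label{thm.erg}
Let $1\le L\le M$. The zero-temperature WSK dynamics with four colors is ergodic on $T(3L,3M)$ if and only if $L=1$, or $L=2$ and $M\not\equiv2\pmod4$.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm.fisk} and~\ref{thm.MS}, it is enough to show that $M\equiv2\pmod4$ whenever $T(6,3M)$ has a four-coloring $f$ of degree $6\pmod{12}$. Let $A$ be the slope of $f$.

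Let $n_j$ be the number of edges with label $\omega^j$ in a horizontal row. Then
\[
n_0+n_1+n_2=6,\qquad n_0+n_1\omega+n_2\omega^2=A(6).
\]
These equations determine the $n_j$, so they are the same in every row. Since $A(6)\in2\Lambda$, the $n_j$ have the same parity, and hence all are even. Since $\deg f\ne0$, Lemma~\ref{lem.count} gives $A(6)\ne0$, so they are not all equal to $2$. Therefore some $n_j$ is zero.

Every triangle has a horizontal edge, so $f$ misses the state $z\mapsto\omega^jz$. By Corollary~\ref{cor.star}, the pair $(6,3M)$ satisfies \eqref{star}. This means $M\equiv2\pmod4$.
\end{proof}

\section{Summary and open problems}\label{sec.summary}

For the triangulations $T(3L,3M)$ with $L\le M$, the results are as follows.

1) There is a single Kempe class exactly when $L=1$, or $L=2$ and $M\not\equiv2\pmod4$.

2) For all large $L$ there are at least $c'L^2M^2$ classes.

3) If $L$ is large and the pair $(L,M)$ satisfies \eqref{star}, the number of classes is $e^{\Theta(LM)}$. This covers the square tori $T(3L,3L)$ with $L\equiv2\pmod4$.

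We have not determined the order of growth when \eqref{star} fails. The method of Section~\ref{sec.exp} cannot reach those sizes. Indeed, (R1) forces the degree to be $2\pmod4$, so by Corollary~\ref{cor.star} no coloring with a rigid slope misses a state there.

We conjecture that two colorings with the same slope are K-equivalent whenever they use all six states. This is consistent with the enumerations for edge-colorings in \cite{CA}. There are only $O(n^2)$ slopes, and by Fisk's theorem \cite{Fisk} the colorings of $T(3L,3M)$ with degree divisible by $12$ form one class. The conjecture would therefore make the quadratic bound sharp on every large $T(3L,3M)$ that violates \eqref{star}. We have no proof of it.

We have not tried to optimize the constant $1/600$. It also remains open what proportion of all four-colorings lies outside the class of the three-coloring.

\end{document}
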